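\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Regularity of minimal invariant tori]{How regular must a minimal invariant torus be in order to be Lagrangian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Tc$ be a $d$-dimensional torus that is invariant under a symplectic diffeomorphism $F$ of an exact symplectic manifold of dimension $2d$. Herman proved that a $C^1$ torus $\Tc$ is Lagrangian when $F_{|\Tc}$ is $C^1$ conjugate to a minimal translation, and he asked whether minimality alone is enough. We obtain three results.
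\begin{enumerate}
\item For Lipschitz tori the answer is negative in every dimension $d\geq2$: a $C^\infty$ Hamiltonian diffeomorphism of $T^*\T^d$ can have a minimal invariant Lipschitz graph whose tangent space is almost nowhere Lagrangian.
\item Herman's conclusion holds when the conjugacy is only a homeomorphism, provided that $\Tc$ is $C^2$, or that $\Tc$ is Lipschitz and $d\leq3$.
\item In this statement, Lipschitz cannot be replaced by H\"older of any exponent less than $1$. For $d\geq3$ the counterexamples are real analytic maps.
\end{enumerate}
The question for $C^1$ tori with general minimal dynamics is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Invariant tori of half the dimension of the phase space are the basic objects of K.A.M. theory and of Birkhoff's theory. Both theories rely on these tori being Lagrangian. The usual way to deduce this from the dynamics is a result of \cite{He}.

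\begin{propo}[M.~Herman]
A $C^1$ torus of dimension $d$ that is invariant under a $C^1$ symplectic diffeomorphism of an exact symplectic manifold of dimension $2d$ is Lagrangian as soon as its dynamics is $C^1$ conjugate to a minimal translation of $\T^d$.
\end{propo}

Recall that a dynamical system is \emph{minimal} when each of its orbits is dense. In the same article, Herman asked how much of the hypothesis is needed.

\begin{ques}[M.~Herman]\label{Q1}
Suppose that a symplectic diffeomorphism of $T^*\T^d$, homotopic to the identity, acts minimally on an invariant $C^1$ torus homotopic to the zero section. Must this torus be Lagrangian?
\end{ques}

For $d\leq 2$ it must. Arnaud \cite{Ar1} studied the case $d=3$. She proved that a $C^2$ torus with minimal dynamics is Lagrangian if it contains a closed characteristic and if the iterates of the restricted map are equi-Lipschitz. She pointed out that she could not remove this last assumption.

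These statements involve two regularities, that of the torus and that of the conjugacy, and class $C^1$ is often unavailable for either of them. Birkhoff's theorem gives invariant curves that are only Lipschitz, and such curves can fail to be differentiable even when they have no periodic point \cite{Ar2,AF,Wa}. In higher dimension, Birkhoff theorems have been proved for Lipschitz submanifolds \cite{BS} and for certain $C^0$ ones \cite{CT}, which are assumed to be Lagrangian. As for the conjugacy, equicontinuity of the iterates only gives a homeomorphism. We therefore work with the following notions.

\begin{definition}
Let $(M,\omega)$ be an exact symplectic manifold of dimension $2d$. A \emph{Lipschitz torus} (resp.\ a \emph{$C^r$ torus}) of $M$ is the image of a bi-Lipschitz (resp.\ $C^r$) embedding $j:\T^d\to M$. It is \emph{Lagrangian} if $j^*\omega=0$ almost everywhere.

Following \cite{He}, the graph in $T^*\T^d$ of a continuous $1$-form $\beta$ is \emph{Lagrangian} if $\beta$ is closed in the sense of distributions. The two definitions agree for Lipschitz graphs.
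\end{definition}

Our first result answers the Lipschitz version of question \ref{Q1} in all dimensions.

\begin{theorem}\label{T1}
For every $d\geq2$, there exist a $C^\infty$ Hamiltonian diffeomorphism $F$ of $T^*\T^d$ and a Lipschitz $1$-form $\beta$ on $\T^d$, with graph $\Tc$, such that:
\begin{itemize}
\item $F(\Tc)=\Tc$ and $F_{|\Tc}$ is minimal;
\item $d\beta\neq0$ at almost every point. In particular $\Tc$ is not Lagrangian.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
For every $d\geq3$, there is an autonomous $C^\infty$ Hamiltonian on $T^*\T^d$ whose flow is minimal on an invariant Lipschitz graph that is not Lagrangian.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For $d=2$, the positive answer to question \ref{Q1} shows that $\beta$ cannot be $C^1$.
\item For $d=2$, the positive and negative parts of $d\beta$ are two mutually singular invariant measures. The model for this is Furstenberg's minimal skew product that is not uniquely ergodic \cite{Fu}. The difficulty is to find a Lipschitz primitive of the invariant $2$-form whose graph is invariant under a smooth map. We use the conjugation method of Anosov and Katok \cite{AK}, which Fathi and Herman \cite{FH} adapted to minimality.
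\end{enumerate}
\end{remark}

In the other direction, no regularity of the conjugacy is needed in Herman's proposition if the torus is regular enough.

\begin{theorem}\label{T2}
Let $F$ be a $C^1$ symplectic diffeomorphism of an exact symplectic manifold of dimension $2d$. Let $\Tc$ be an invariant torus such that $F_{|\Tc}$ is topologically conjugate to a minimal translation of $\T^d$. Assume one of the following:
\begin{itemize}
\item $\Tc$ is Lipschitz and $d\leq3$;
\item $\Tc$ is $C^2$.
\end{itemize}
Then $\Tc$ is Lagrangian.
\end{theorem}

\begin{corollary}\label{C2}
Let $\Tc$ be a Lipschitz torus of a $6$-dimensional exact symplectic manifold, invariant under a $C^1$ symplectic diffeomorphism $F$. If $F_{|\Tc}$ is minimal and the family $(F^k_{|\Tc})_{k\in\Z}$ is equicontinuous, then $\Tc$ is Lagrangian. The same holds for $C^2$ tori in every dimension.
\end{corollary}

\begin{remark}
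\begin{enumerate}
\item Compared with the result of \cite{Ar1} quoted above, corollary \ref{C2} needs no closed characteristic. It also replaces ``equi-Lipschitz'' by ``equicontinuous'' and ``$C^2$'' by ``Lipschitz''.
\item The two cases of theorem \ref{T2} have different proofs. The first is related to Schwartzman's link between eigenfunctions and asymptotic cycles \cite{Sc}. The second uses the Ruelle--Sullivan current \cite{RS} of the characteristic foliation.
\end{enumerate}
\end{remark}

Some regularity of the torus is necessary, even for quasi-periodic motions.

\begin{theorem}\label{T3}
Let $d\geq2$ and let $a,b>0$ satisfy $a+b<1$. There exist a $C^\infty$ Hamiltonian diffeomorphism $F$ of $T^*\T^d$ and a $b$-H\"older $1$-form $\beta$, whose graph $\Tc$ is invariant under $F$ and is not Lagrangian. Moreover, if $f$ denotes $F_{|\Tc}$ read on $\T^d$ through the projection, then:
\begin{itemize}
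\item $f$ is conjugate to a minimal translation by a homeomorphism that is $a$-H\"older and has an $a$-H\"older inverse;
\item the family $(f^k)_{k\in\Z}$ is uniformly $a$-H\"older.
\end{itemize}
If $d\geq3$, then $F$ can be chosen real analytic.
\end{theorem}

As $b$ may be close to $1$, the Lipschitz hypothesis in theorem \ref{T2} is optimal among H\"older classes for $d=2,3$. As $a$ may be close to $1$, the iterates can instead be made almost equi-Lipschitz.

All our examples have the form
\begin{equation}\label{EF}
F_{f,S}(q,p)=\bigl(f(q),\ {}^tDf(q)^{-1}(p+dS(q))\bigr),
\end{equation}
where $f$ is a smooth diffeomorphism of $\T^d$ isotopic to the identity and $S$ is a smooth function. For these maps and $d=2$, the threshold $a+b=1$ is the exact one.

\begin{proposition}\label{P1}
Let $d=2$ and let $a,b\in(0,1]$ satisfy $a+b>1$. Assume that $f$ is uniquely ergodic and that $(f^k)_{k\geq0}$ is uniformly $a$-H\"older. Then every $b$-H\"older graph invariant under $F_{f,S}$ is Lagrangian.
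\end{proposition}

\begin{remark}
\begin{enumerate}
\item In the proof of theorem \ref{T3}, the product of two fast oscillations reproduces a slowly varying $1$-form. This idea comes from Nash \cite{Na} and from its use for the Euler equations \cite{DS}.
\item For $d=2$, $d\beta$ is an $f$-invariant distribution that is not a measure. Avila and Kocsard \cite{AvK} proved that minimal smooth circle diffeomorphisms have no such distribution. They also announced examples on $\T^2$ that have one and are topologically conjugate to translations. Theorem \ref{T3} requires more, namely a primitive $\beta$ for which $f^*\beta-\beta$ is smooth.
\end{enumerate}
\end{remark}

We do not settle question \ref{Q1} in its original $C^1$ form. Our examples are not twist maps, and the Hamiltonian of corollary \ref{C1} is not Tonelli. We also leave open the following question.

\begin{ques}
Does theorem \ref{T2} hold for $C^1$ or Lipschitz tori when $d\geq4$?
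\end{ques}

\subsection{Structure of the article}
In section \ref{S2} we set up the conjugation scheme and prove theorem \ref{T1} and corollary \ref{C1}. Section \ref{S3} is independent of it and contains the proofs of theorem \ref{T2} and corollary \ref{C2}. In section \ref{S4} we return to the scheme to prove theorem \ref{T3}, and we prove proposition \ref{P1}. The appendix collects standard facts about Lipschitz tori.

Throughout, $\T=\R/\Z$, $R_\rho$ is the translation by $\rho$, and ``smooth'' means $C^\infty$.

\section{Proof of theorem \ref{T1} and corollary \ref{C1}}\label{S2}

\subsection{A conjugation scheme}\label{ss21}
The map $F_{f,S}$ is the fibrewise translation by $dS$ followed by the cotangent lift of $f$. As $f$ is isotopic to the identity, $F_{f,S}$ is the time-one map of a smooth Hamiltonian $H_t(q,p)$ that is affine in $p$ and $1$-periodic in $t$. The graph of a continuous $1$-form $\beta$ is invariant under $F_{f,S}$ if and only if
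\begin{equation}\label{Einv}
f^*\beta-\beta=dS.
\end{equation}
The dynamics on this graph then projects to $f$. We obtain solutions of \eqref{Einv} as limits of explicit ones.

\begin{definition}
A \emph{model} is a quadruple $(\Psi,\theta,w,\rho)$, where $\Psi$ is a smooth diffeomorphism of $\T^d$ isotopic to the identity, $\theta$ is a smooth $1$-form, $w$ is a smooth function, and $\rho\in\Q^d$ satisfies $R_\rho^*\theta=\theta$. With it we associate
$$f=\Psi^{-1}\circ R_\rho\circ\Psi,\qquad \beta=\Psi^*\theta+dw,\qquad S=w\circ f-w.$$
These satisfy \eqref{Einv}.
\end{definition}

\begin{lemma}\label{L1}
Let $(\Psi,\theta,w,\rho)$ be a model and let $e\in\Z^d$. Consider:
\begin{itemize}
\item a smooth diffeomorphism $G$, isotopic to the identity, that commutes with $R_\rho$;
\item a smooth function $v$ such that $v\circ R_\rho=v$;
\item a smooth $1$-form $\tilde\theta$ that is invariant under $R_{\rho+te}$ for every $t\in\R$.
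\end{itemize}
Then $(G\circ\Psi,\ \tilde\theta,\ w-v\circ\Psi,\ \rho+te)$ is a model for every $t\in\Q$. Its $1$-form does not depend on $t$ and equals
\begin{equation}\label{Ebeta}
\tilde\beta=\beta+\Psi^*\bigl(G^*\tilde\theta-\theta-dv\bigr).
\end{equation}
As $t\to0$, the associated $\tilde f$, $\tilde f^{-1}$ and $\tilde S$ tend to $f$, $f^{-1}$ and $S$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Formula \eqref{Ebeta} follows from the definitions. The objects $\tilde f^{\pm1}$ and $\tilde S$ make sense for real $t$ and depend smoothly on $t$. At $t=0$ we have $\tilde f=f$, because $G$ commutes with $R_\rho$. We also have $\tilde S=S$ at $t=0$, because $v\circ\Psi$ is invariant under $f$.
\end{proof}

We will apply lemma \ref{L1} repeatedly to build models $(\Psi_n,\theta_n,w_n,\rho_n)$, with associated $f_n,\beta_n,S_n$. The number $t$ is always chosen last. We take it so small that $\rho_n$, $f_n^{\pm1}$ and $S_n$ change by at most $2^{-n}$, the last two in the $C^n$ norm. Then $\rho_n$ converges, $f_n$ converges in $C^\infty$ to a diffeomorphism $f$ isotopic to the identity, and $S_n$ converges in $C^\infty$ to a function $S$. By taking the later values of $t$ small enough, we may also require that the limits lie in any neighbourhoods of $f_n$ and $\rho_n$ chosen at step $n$.

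If $\beta_n$ converges uniformly to a form $\beta$, then \eqref{Einv} holds in the limit, and the graph of $\beta$ is invariant under $F_{f,S}$.

\subsection{The inductive step}\label{ss22}
Write $q=(x,y)$ with $x\in\T$ and $y=(y_1,\dots,y_{d-1})$, and put $E=e^{2\pi iy_1}$. We use models of the form
\begin{gather*}
\Psi_n(x,y)=(X_n(x),\,y-u_n(x)),\qquad \theta_n=\kappa_n\cos(2\pi y_1)\,dx,\\
w_n=\re\bigl(W_n(x)E\bigr),\qquad\rho_n=(t_n,0).
\end{gather*}
Here $X_n$ is an orientation preserving diffeomorphism of $\T$, $u_n:\T\to\R^{d-1}$, $W_n:\T\to\C$, $\kappa_n>0$ and $t_n\in\Q$. We start with $\Psi_0=\mathrm{Id}$, $\kappa_0=1$, $W_0=0$ and $t_0=0$.

Let $\varphi_n$ be the first component of $u_n$, and set
$$z_n=\kappa_nX_n'\,e^{-2\pi i\varphi_n},\qquad A_n=z_n+W_n'.$$
Then $\Psi_n^*\theta_n=\re(z_nE)\,dx$, so that
\begin{equation}\label{Eform}
\beta_n=\re\bigl(E\,(A_n\,dx+2\pi iW_n\,dy_1)\bigr),\qquad d\beta_n=2\pi\im(z_nE)\,dx\wedge dy_1 .
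\end{equation}
We need uniform Lipschitz bounds for $A_n$ and $W_n$, while the graph of $u_n$ becomes dense in $\T^d$. The idea is to let $u_n$ oscillate only where $|z_n|$ has been made very small.

Suppose that the $n$-th model is built, and let $\delta=2^{-n-3}$. Choose two smooth maps on $\T$:
\begin{itemize}
\item an even function $\zeta:\T\to[0,1]$, supported in $(-\delta,\delta)$ and equal to $1$ on $[-\frac\delta2,\frac\delta2]$;
\item an odd map $\chi:\T\to\R^{d-1}$, supported in $(-\frac\delta2,\frac\delta2)$, whose image is $2^{-n}$-dense modulo $\Z^{d-1}$. Its first component is denoted by $\chi_1$.
\end{itemize}
For a parameter $\eta\in(0,\frac12]$, put
$$r=1-(1-\eta)\zeta,\qquad \mu=r\,e^{-2\pi i\chi_1}.$$
Where $\chi_1=0$ we have $\mu=r\in(0,1]$. On the support of $\chi$ we have $|\mu|=\eta\leq\frac12$. In both cases
\begin{equation}\label{Emu}
|\mu-1|\leq3(1-|\mu|).
\end{equation}
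By parity, $\int_\T\mu$ is real, and it lies in $[1-3\delta,1]$. Hence $c=(\int_\T\mu)^{-1}$ belongs to $[1,1+6\delta]\subset[1,2]$. The function $B(x)=\int_0^x(c\mu-1)$ is $1$-periodic, and $|B|\leq3$ whatever the value of $\eta$.

Let $N$ be a positive multiple of the denominator of $t_n$, and let $\bar r=\int_\T r$. We apply lemma \ref{L1} with $e=(1,0,\dots,0)$ and
\begin{gather*}
G(x,y)=\Bigl(\frac1{\bar r}\int_0^xr(Ns)\,ds,\ y-\chi(Nx)\Bigr),\\
\tilde\theta=c\,\bar r\,\kappa_n\cos(2\pi y_1)\,dx,\qquad v=\frac{\kappa_n}{N}\re\bigl(B(Nx)E\bigr).
\end{gather*}
The hypotheses of the lemma hold, because $G$ commutes with the translation by $(\frac1N,0)$ and $v$ is invariant under it. The new model has the required form, with
\begin{gather}
u_{n+1}=u_n+\chi(NX_n),\qquad z_{n+1}=c\,\mu(NX_n)\,z_n,\label{Ez}\\
\Delta:=W_{n+1}-W_n=-\frac{\kappa_n}{N}B(NX_n)\,e^{-2\pi i\varphi_n}.\notag
\end{gather}
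Differentiating gives $\Delta'=-(z_{n+1}-z_n)-2\pi i\varphi_n'\Delta$. Therefore
\begin{gather*}
A_{n+1}-A_n=-2\pi i\varphi_n'\Delta,\\
A_{n+1}'-A_n'=2\pi i\varphi_n'\,(z_{n+1}-z_n)-\bigl(2\pi i\varphi_n''+4\pi^2(\varphi_n')^2\bigr)\Delta .
\end{gather*}
Note that $|\Delta|\leq3\kappa_n/N$ for every $\eta$. We now choose $N$, $\eta$ and $t_{n+1}$, in this order.

\medskip
\noindent\emph{Choice of $N$.} We take $N$ so large that the following hold for every $\eta$.
\begin{enumerate}
\item[(a)] The three functions $W_{n+1}-W_n$, $A_{n+1}-A_n$ and $A_{n+1}'-A_n'-2\pi i\varphi_n'(z_{n+1}-z_n)$ have modulus at most $2^{-n}$.
\item[(b)] The set $J_n=\{x:\ NX_n(x)\in(-\delta,\delta)\bmod 1\}$ has Lebesgue measure at most $3\delta$.
\item[(c)] Every curve $\{y=u_{n+1}(x)+\mathrm{const}\}$ is $2^{-n+1}$-dense in $\T^d$.
\end{enumerate}
Condition (a) follows from the formulas above. For (b), the measure of $J_n$ tends to $2\delta$ as $N\to\infty$. For (c), consider an interval on which $NX_n$ increases by $1$. It has length $O(1/N)$ and $u_n$ varies on it by $O(1/N)$, whereas $\chi(NX_n)$ runs through the whole image of $\chi$.

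\medskip
\noindent\emph{Choice of $\eta$.} By \eqref{Ez}, $u_{n+1}$ does not depend on $\eta$. We take $\eta$ so small that
\begin{enumerate}
\item[(d)] $\eta\,\|\varphi_{n+1}'-\varphi_n'\|_\infty\leq2^{-n}$.
\end{enumerate}

\medskip
\noindent\emph{Choice of $t_{n+1}$.} The curves in (c) are the images under $\Psi_{n+1}^{-1}$ of the circles $\{y=\mathrm{const}\}$. When the rational number $t_{n+1}\neq t_n$ tends to $t_n$, its denominator $L$ tends to infinity. So we may choose it, in agreement with subsection \ref{ss21}, in such a way that every orbit of $f_{n+1}$ is $2^{-n+2}$-dense. These orbits have $L$ points. We then require the limit $f$ to be so close to $f_{n+1}$ that each of its orbit segments of length $L$ is $2^{-n+3}$-dense.

This last requirement, made for every $n$, implies that $f$ is minimal.

\subsection{The Lipschitz estimate}
Denote by $c_n$, $\eta_n$ and $\mu_n$ the numbers $c$, $\eta$ and the function $x\mapsto\mu(NX_n(x))$ used to pass from $n$ to $n+1$. Put
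$$\Pi_n=c_0\cdots c_{n-1},\qquad \hat z_n=\mu_0\cdots\mu_{n-1},$$
so that $z_n=\Pi_n\hat z_n$. The sequence $\Pi_n$ is nondecreasing and has a finite limit $\Pi$. At each point, the sequence $|\hat z_n|$ is nonincreasing and at most $1$.

\begin{lemma}\label{L2}
At every point of $\T$,
$$\sum_{n\geq j}|z_{n+1}-z_n|\leq4\Pi\,|\hat z_j|\quad\text{for all }j\geq0,\qquad\text{and}\qquad\sum_{n\geq0}|\varphi_n'|\,|z_{n+1}-z_n|\leq8\Pi .$$
\end{lemma}

\begin{proof}
By \eqref{Emu}, $|\hat z_{n+1}-\hat z_n|\leq3(|\hat z_n|-|\hat z_{n+1}|)$. Hence
$$|z_{n+1}-z_n|\leq3\Pi\,(|\hat z_n|-|\hat z_{n+1}|)+(\Pi_{n+1}-\Pi_n)\,|\hat z_n|.$$
Summing over $n\geq j$ gives the first inequality.

At a point where $\varphi_{j+1}'\neq\varphi_j'$ we have $|\mu_j|=\eta_j$, and thus $|\hat z_{j+1}|\leq\eta_j$. By (d), it follows that $|\varphi_{j+1}'-\varphi_j'|\,|\hat z_{j+1}|\leq2^{-j}$ at every point. Since $\varphi_0=0$,
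$$\sum_{n\geq0}|\varphi_n'|\,|z_{n+1}-z_n|\leq\sum_{j\geq0}|\varphi_{j+1}'-\varphi_j'|\sum_{n\geq j+1}|z_{n+1}-z_n|\leq4\Pi\sum_{j\geq0}2^{-j}=8\Pi.\qedhere$$
\end{proof}

By (a), the sequences $A_n$ and $W_n$ converge uniformly, and $|A_n|\leq3$. By (a) and lemma \ref{L2},
$$|A_n'|\leq16\pi\Pi+2,\qquad |W_n'|=|A_n-z_n|\leq3+\Pi.$$
In view of \eqref{Eform}, the forms $\beta_n$ are uniformly Lipschitz and converge uniformly to a Lipschitz form $\beta$. The graph of $\beta$ is invariant under $F=F_{f,S}$, and the dynamics on it is minimal.

By lemma \ref{L2}, $z_n$ converges pointwise and boundedly to a function $z$. Passing to the limit in \eqref{Eform}, we get
$$d\beta=2\pi\im\bigl(z(x)E\bigr)\,dx\wedge dy_1 .$$
By (b) and the Borel--Cantelli lemma, almost every $x$ belongs to only finitely many of the sets $J_n$. For such an $x$, the factors $\mu_n(x)$ are all nonzero and are eventually equal to $1$, so $z(x)\neq0$. Then $\im(z(x)E)$ vanishes for only two values of $y_1$. Hence $d\beta\neq0$ almost everywhere, and theorem \ref{T1} is proved.

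\subsection{Proof of corollary \ref{C1}}
Apply theorem \ref{T1} in dimension $d-1$. Let $H_t$ be a $1$-periodic Hamiltonian, affine in $p$, whose time-one map is $F$. Its flow maps the graph of $\beta$ onto the graph of a form $\beta_t$, which is Lipschitz in $(q,t)$ and $1$-periodic in $t$.

On $T^*(\T^{d-1}\times\T)$, let $I$ be the momentum conjugate to $t$. The set
$$\bigl\{p=\beta_t(q),\ I=-H_t(q,\beta_t(q))\bigr\}$$
is a Lipschitz graph, invariant under the flow of $H_t(q,p)+I$. The flow on it is the suspension of $f$, so it is minimal. The $1$-form that defines this graph restricts to $\beta$ on $\{t=0\}$, so it is not closed.

\section{Proof of theorem \ref{T2} and corollary \ref{C2}}\label{S3}

Let $j:\T^d\to M$ parametrize $\Tc$, and put $f=j^{-1}\circ F\circ j$ and $\sigma=j^*\omega$. By hypothesis there is a homeomorphism $h$ of $\T^d$ such that $h\circ f=R_\rho\circ h$, where $R_\rho$ is minimal. In particular $f$ preserves the orientation and is uniquely ergodic. We denote its invariant probability measure by $m$.

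We use two facts from the appendix. First, $f$ is bi-Lipschitz and $f^*\sigma=\sigma$. Second,
\begin{equation}\label{Eexact}
\int_{\T^d}\sigma\wedge\xi=0\quad\text{for every bounded measurable closed $(d-2)$-form }\xi .
\end{equation}

\subsection{Lipschitz tori of dimension at most three}
There is nothing to prove for $d=1$. For $d=2$, $\sigma$ defines an invariant signed measure, of total mass zero by \eqref{Eexact}. Its positive and negative parts are multiples of $m$ with the same mass, so $\sigma=0$.

Let now $d=3$. For a Lipschitz function $u:\T^3\to\C$, the $3$-form $du\wedge\sigma$ defines a complex measure. We write $\|du\wedge\sigma\|$ for its total variation. The iterates of $f$ may have very large derivatives, but the change of variables formula gives
\begin{equation}\label{Evar}
\|d(u\circ f^n)\wedge\sigma\|=\|du\wedge\sigma\|\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{L3}
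Let $\psi:\T^3\to\C$ be continuous, with $|\psi|=1$ and $\psi\circ f=\lambda\psi$ for a constant $\lambda$. Then $\int\bar\psi\,du\wedge\sigma=0$ for every smooth function $u$.
\end{lemma}

\begin{proof}
For a Lipschitz function $u$, put $\ell(u)=\int\bar\psi\,du\wedge\sigma$. The smooth functions with $\int u\bar\psi\,dm=1$ span the space of all smooth functions, so it is enough to treat such a $u$. Consider the Lipschitz functions
$$u_N=\frac1N\sum_{n=0}^{N-1}\lambda^{-n}\,u\circ f^n=\psi\cdot\frac1N\sum_{n=0}^{N-1}(u\bar\psi)\circ f^n .$$
They have three properties.
\begin{itemize}
\item By unique ergodicity, $u_N$ converges uniformly to $\psi$.
\item By \eqref{Evar}, $\|du_N\wedge\sigma\|\leq\|du\wedge\sigma\|$.
\item We have $\ell(u_N)=\ell(u)$. Indeed, $\ell(u\circ f^n)=\int(\bar\psi\circ f^{-n})\,du\wedge\sigma=\lambda^n\ell(u)$.
\end{itemize}
For large $N$ the function $u_N$ does not vanish. The form $du_N/u_N$ is then bounded, and it is closed because it is locally the differential of $\log u_N$. By \eqref{Eexact}, $\int u_N^{-1}du_N\wedge\sigma=0$. Hence
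$$|\ell(u)|=\Bigl|\int\bigl(\bar\psi-u_N^{-1}\bigr)\,du_N\wedge\sigma\Bigr|\leq\bigl\|\bar\psi-u_N^{-1}\bigr\|_\infty\,\|du\wedge\sigma\| .$$
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

We apply lemma \ref{L3} to the functions $\psi=e^{2\pi i\,k\cdot h}$, $k\in\Z^3$. Since $h$ is a homeomorphism, they span a dense subspace of $C^0(\T^3,\C)$. Therefore the measure $du\wedge\sigma$ is zero for every smooth $u$, and $\sigma=0$ almost everywhere.

\subsection{Tori of class $C^2$}
Here $\sigma$ is a closed form of class $C^1$. The set where its rank is minimal is closed and invariant, so by minimality the rank is a constant $2l$. We assume that $l\geq1$ and look for a contradiction. Put $k=d-2l$. If $k=0$, then $\sigma^l$ is a volume form, which contradicts \eqref{Eexact}. So $k\geq1$. By Frobenius' theorem, $\ker\sigma$ is tangent to a $C^1$ foliation $\mathcal F$ of dimension $k$, and $f$ preserves $\mathcal F$.

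\begin{lemma}\label{L4}
There is a $k$-dimensional linear subspace $V$ of $\R^d$ such that a lift of $h$ maps each leaf of the lifted foliation homeomorphically onto a translate of $V$.
\end{lemma}

\begin{proof}
Let $\tau\in\R^d$. The homeomorphism $g=h^{-1}\circ R_\tau\circ h$ is the uniform limit of a sequence of iterates $f^{n_i}$. Let $\gamma$ be a path in a leaf such that $g\circ\gamma$ lies in an open foliation chart. For large $i$, the path $f^{n_i}\circ\gamma$ lies in this chart and in a leaf, so the transverse coordinates are constant along it. They are then constant along $g\circ\gamma$. By subdividing paths, we see that $g$ maps every path in a leaf to a path in a leaf.

The images of the lifted leaves under the lift of $h$ thus form a partition of $\R^d$ that is invariant under all translations. The element $V$ of this partition that contains $0$ is therefore a subgroup, and the other elements are its cosets. An arcwise connected subgroup of a Lie group is a connected Lie subgroup \cite{Ya}, so $V$ is a linear subspace.

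A leaf meets a chart in countably many plaques. So a connected subset of a leaf that is contained in a chart lies in a single plaque. Applying this to the preimages of small balls of a coset, we see that the continuous bijection from a leaf to its coset has a continuous inverse. In particular $\dim V=k$.
\end{proof}

Choose a projection $\pi:\R^d\to\R^k$ onto $k$ of the coordinates that is injective on $V$. We use the same letter for the induced map $\T^d\to\T^k$, and we put $P=\pi\circ h$. The set $Z=\pi^{-1}(0)\subset\T^d$ is a connected torus.

Let $U\subset\T^k$ be the open ball with centre $0$ and small radius $4\varepsilon$. By lemma \ref{L4}, $P^{-1}(U)$ is homeomorphic to $Z\times U$ and is the disjoint union of the discs
$$D_z=h^{-1}\bigl(z+(\pi_{|V})^{-1}(U)\bigr),\qquad z\in Z.$$
Each $D_z$ is open in a leaf, and $P$ maps it homeomorphically onto $U$. The orientation of $\T^d$ and the transverse volume form $\sigma^l$ orient the leaves. Since $Z$ is connected, the degree of $P_{|D_z}$ does not depend on $z$. We orient $\T^k$ so that this degree is $+1$.

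Let $\nu$ be a smooth $k$-form on $\T^k$ of integral $1$, supported in the ball of radius $\varepsilon$. Let $\tilde P:\T^d\to\T^k$ be a smooth map at uniform distance less than $\varepsilon$ from $P$. Then $\tilde P^*\nu$ has compact support in $P^{-1}(U)$. By the homotopy invariance of the degree,
$$\int_{D_z}\tilde P^*\nu=1\qquad\text{for every }z\in Z.$$

If $\varepsilon$ is small enough, there is a finite continuous partition of unity $(\phi_i)$ on $Z$ such that, for each $i$, the discs $D_z$ with $\phi_i(z)>0$ all lie in one foliation chart. We view $\phi_i$ as a function on $P^{-1}(U)$ that is constant on each disc. In the chart, with transverse coordinates $s\in\R^{2l}$, the form $\sigma^l$ annihilates the leaves and is closed. It therefore equals $\varrho(s)\,ds$, and we may assume that $\varrho>0$. Fubini's theorem gives
$$\int\phi_i\,\sigma^l\wedge\tilde P^*\nu=\int\varrho(s)\sum_{D_z\subset\text{plaque of }s}\phi_i(z)\,ds .$$
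This is nonnegative, and it is positive if $\phi_i$ is not identically zero. Summing over $i$, we obtain $\int\sigma^l\wedge\tilde P^*\nu>0$. This contradicts \eqref{Eexact} with $\xi=\sigma^{l-1}\wedge\tilde P^*\nu$, and theorem \ref{T2} is proved.

\subsection{Proof of corollary \ref{C2}}
By Ascoli's theorem, the closure of $\{f^k:k\in\Z\}$ is a compact abelian group of homeomorphisms of $\T^d$. It acts transitively by minimality, and then freely because it is abelian. This group is therefore homeomorphic to $\T^d$. A compact abelian group that is a connected manifold is a torus. Hence $f$ is topologically conjugate to a minimal translation, and theorem \ref{T2} applies.

\section{Proof of theorem \ref{T3} and proposition \ref{P1}}\label{S4}

\subsection{The inductive step}
Fix $s$ with $a<s<1-b$. We index the coordinates $q_i$ of $\T^d$ and the basis vectors $e_i$ by $i\in\Z/d\Z$. We use the scheme of subsection \ref{ss21}, with models such that
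$$\theta_n=\kappa_n\cos(2\pi N_nq_n)\,dq_{n+1},$$
where $\kappa_n>0$, $N_n$ is a positive integer, and $N_n$ times the coordinate of index $n$ of $\rho_n$ is an integer. We start with $\Psi_0=\mathrm{Id}$, $w_0=0$, $\rho_0=0$ and $\kappa_0=N_0=1$.

Suppose that the $n$-th model is built. Write $i,j,l$ for the classes of $n,n+1,n+2$ modulo $d$. Then $j\neq i$ and $j\neq l$, while $l=i$ exactly when $d=2$. Put $c(q)=\cos(2\pi N_nq_i)$, so that $\theta_n=\kappa_nc\,dq_j$ and $c\circ R_{\rho_n}=c$.

Let $N=N_{n+1}$ be a large positive integer such that $N\rho_n\in\Z^d$, and put
$$\varepsilon=N^{-s},\qquad\kappa_{n+1}=\frac{\kappa_n}{\pi N\varepsilon}.$$
We apply lemma \ref{L1} with $e=e_l$ and
\begin{gather*}
G(q)=q+\varepsilon\,c(q)\sin(2\pi Nq_j)\,e_l,\\
\theta_{n+1}=\kappa_{n+1}\cos(2\pi Nq_j)\,dq_l,\qquad v=\frac{\kappa_n}{4\pi N}\,c\,\sin(4\pi Nq_j).
\end{gather*}
For $d\geq3$, $G$ is a shear, and its inverse is obtained by changing the sign of $\varepsilon$. For $d=2$, $G$ preserves $q_j$ and $\partial G_l/\partial q_l=1+O(\varepsilon)$, so $G$ is a diffeomorphism when $N$ is large. The other hypotheses of the lemma are clear. Since $l\neq j$, the new model has the required form.

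Using $\pi N\varepsilon\kappa_{n+1}=\kappa_n$, we compute
\begin{align*}
G^*\theta_{n+1}&=\kappa_{n+1}\cos(2\pi Nq_j)\,dq_l+\frac{\kappa_n}{2\pi N}\sin(4\pi Nq_j)\,dc+\kappa_nc\,\bigl(1+\cos(4\pi Nq_j)\bigr)\,dq_j,\\
dv&=\frac{\kappa_n}{4\pi N}\sin(4\pi Nq_j)\,dc+\kappa_nc\,\cos(4\pi Nq_j)\,dq_j .
\end{align*}
The slowly varying term in the first line is $\theta_n$. Hence
\begin{equation}\label{Eerr}
G^*\theta_{n+1}-\theta_n-dv=\kappa_{n+1}\cos(2\pi Nq_j)\,dq_l+\frac{\kappa_n}{4\pi N}\sin(4\pi Nq_j)\,dc .
\end{equation}

\subsection{H\"older estimates}
In this subsection, the constants in $O(\cdot)$ depend on the $n$-th model but not on $N$. We use the interpolation inequality $\|\cdot\|_{C^\gamma}\leq C\|\cdot\|_{C^0}^{1-\gamma}\|\cdot\|_{C^1}^{\gamma}$.

The form \eqref{Eerr} is $O(N^{s-1})$ in $C^0$ and $O(N^s)$ in $C^1$. By \eqref{Ebeta},
$$\|\beta_{n+1}-\beta_n\|_{C^b}=O(N^{s-1+b}).$$

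The maps $G^{\pm1}$ are at uniform distance at most $\varepsilon$ from the identity. So $G^{-1}R_\tau G$ is at distance at most $2\varepsilon$ from $R_\tau$, for every $\tau\in\R^d$. The derivative of $G$ has the form $\mathrm{Id}+e_l\otimes L$, where the linear form $L$ satisfies $L=O(N^{1-s})$ and $L(e_l)=O(\varepsilon)$. The inverse of such a matrix and the product of two of them have the same form. It follows that the three differences of lifts
$$\Psi_{n+1}-\Psi_n,\qquad\Psi_{n+1}^{-1}-\Psi_n^{-1},\qquad\Psi_{n+1}^{-1}R_\tau\Psi_{n+1}-\Psi_n^{-1}R_\tau\Psi_n$$
are $O(N^{-s})$ in $C^0$ and $O(N^{1-s})$ in $C^1$, uniformly in $\tau$. They are therefore $O(N^{a-s})$ in $C^a$.

Both exponents $s-1+b$ and $a-s$ are negative. We choose $N$ so large that these four H\"older norms are at most $2^{-n-3}$.

It remains to choose $t$ in $\rho_{n+1}=\rho_n+te_l$. For every small enough $t\neq0$, we have $k\cdot\rho_{n+1}\notin\Z$ for all $k\in\Z^d$ with $|k|\leq n$ and $k_l\neq0$. We take such a rational $t$, in agreement with subsection \ref{ss21}. We also require the limit $\rho$ to satisfy the same finitely many open conditions.

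\subsection{End of the proof of theorem \ref{T3}}
Every nonzero $k\in\Z^d$ is treated at some step, so $R_\rho$ is minimal. The maps $\Psi_n$ and $\Psi_n^{-1}$ converge in $C^a$ to a homeomorphism $h$ and to its inverse, and $f=h^{-1}\circ R_\rho\circ h$. The maps $h^{-1}R_\tau h$, which include all the iterates of $f$, are uniformly $a$-H\"older.

The forms $\beta_n$ converge in $C^b$ to a form $\beta$ whose graph is invariant under $F=F_{f,S}$. We have $\beta_0=\cos(2\pi q_0)\,dq_1$ and $\|\beta-\beta_0\|_{C^0}\leq\frac14$. Consider two circles in the direction $e_1$, one contained in $\{q_0=0\}$ and the other in $\{q_0=\frac12\}$. The integral of $\beta$ is at least $\frac34$ on the first and at most $-\frac34$ on the second. These circles are homotopic, so $\beta$ is not closed.

Finally, let $d\geq3$. At each step, $G$, $G^{-1}$ and $v$ lift to entire maps on $\C^d$. The same is then true of $\Psi_n^{\pm1}$, $w_n$, $f_n$ and $S_n$, and the convergence as $t\to0$ in lemma \ref{L1} is uniform on compact subsets of $\C^d$. We take $t$ so small that $f_{n+1}-f_n$ and $S_{n+1}-S_n$ are at most $2^{-n}$ on the ball of radius $n$ of $\C^d$. Then $f$ and $S$ are real analytic, and so is $F$.

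\subsection{Proof of proposition \ref{P1}}
Let $\beta$ be a $b$-H\"older form with invariant graph. For a smooth function $u$, put $\Lambda(u)=\int_{\T^2}du\wedge\beta$. By \eqref{Einv},
$$\Lambda(u\circ f)=\int d(u\circ f)\wedge f^*\beta=\Lambda(u).$$
Choose positive numbers $a'<a''<a$ and $b'<b$ with $a'+b'=1$. By Parseval's formula and the embeddings of H\"older spaces into Sobolev spaces,
$$|\Lambda(u)|\leq C\,\|u\|_{H^{a'}}\|\beta\|_{H^{b'}}\leq C'\|u\|_{C^{a''}}.$$
The Birkhoff averages $u_N$ of $u$ are bounded in $C^a$. By unique ergodicity, they converge uniformly to a constant $\bar u$. By interpolation, they converge to $\bar u$ in $C^{a''}$. Hence $\Lambda(u)=\Lambda(u_N-\bar u)$ tends to $0$. So $\Lambda=0$, which means that $\beta$ is closed.

\section{Appendix}
We justify the two facts used at the beginning of section \ref{S3}. Let $j:\T^d\to M$ be a bi-Lipschitz embedding whose image is invariant under the $C^1$ symplectic diffeomorphism $F$. By Rademacher's theorem, $\sigma=j^*\omega$ is a bounded measurable $2$-form.

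The map $f=j^{-1}\circ F\circ j$ is bi-Lipschitz, so it preserves null sets and the chain rule applies almost everywhere to the identity $j\circ f=F\circ j$. This gives $f^*\sigma=\sigma$. If $f$ preserves the orientation, its Jacobian is positive almost everywhere, and $\int f^*\Omega=\int\Omega$ for every integrable $d$-form $\Omega$.

To prove \eqref{Eexact}, embed $M$ in a Euclidean space, mollify $j$, and project the result back onto $M$. We obtain smooth maps $j_n$ that converge uniformly to $j$, with uniformly bounded derivatives that converge almost everywhere. The forms $j_n^*\omega$ are exact, and they converge to $\sigma$ boundedly and almost everywhere. If $\xi$ is bounded and closed in the sense of distributions, its mollifications $\xi_n$ are smooth and closed, and they converge to $\xi$ in the same way. By Stokes' theorem, $\int j_n^*\omega\wedge\xi_n=0$. Dominated convergence then gives \eqref{Eexact}.

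\end{document}
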